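# Optimal Dynamical Decoupling under Scheduling Errors by Adapting Pulse Angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport in a trapped-ion quantum charge-coupled device (QCCD) displaces dynamical decoupling (DD) pulses in time. The scheduling-error-robust DD of Watkins *et al.* cancels every displacement except the last, which leaves a filter-function floor of $4\sigma^2$ for jitter of variance $\sigma^2$. We remove this floor by adapting the pulse angles to the realized times. If each of $N$ pulses may land anywhere in a window of width $w$ during an idle time $T\ge(2N+1)w$, a closed-form rule keeps the uncanceled evolution time below $(T/2)(2Nw/T)^N$. We prove that this rule is exactly optimal in the worst case, whereas no $\pi$-pulse protocol can guarantee less than $w$. For Gaussian jitter the floor falls from order $\sigma^2$ to order $\sigma^{2N}$, up to logarithms, and this exponent is optimal. We also show that noise and jitter can be canceled together to arbitrary orders, and we give a real-time protocol with a nonperturbative infidelity bound for $1/f^2$ noise.

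## I. Introduction

Idle ions in a QCCD dephase in slowly drifting magnetic fields. DD refocuses this memory error [1], but a pulse can be applied only when the ion reaches a gate zone. Watkins *et al.* [2] modeled the resulting *scheduling errors* as independent Gaussian displacements with mean $\mu$ and variance $\sigma^2$. They showed that $N$ displaced pulses add $4N\sigma^2$ to the zero-frequency (DC) value of the filter function (FF). Their remedy shifts each pulse by the error of the preceding one and achieves

$$
\langle\mathcal F(0,T)\rangle_{\rm sch}=4(\sigma^2+\mu^2). \tag{1}
$$

This value does not improve with $N$, because nothing corrects the last pulse.

Schulte *et al.* [3] subsequently optimized $\pi$-pulse placement and ion routing together. Their method works offline on a resolved schedule, so it does not treat displacements that are unknown in advance. Other studies quantify the effect of timing errors on fixed sequences [4,5] or the limits set by a minimum pulse separation [6].

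In this work, we use the rotation angle as the feedback variable. Mistiming a small rotation does little harm, and a smaller rotation suffices to repair that harm. A cascade of shrinking rotations therefore leaves an error proportional to the *product* of the timing errors. We call this *steered DD*. Our analysis uses the known correspondence between noise-canceling controls and closed curves [7,8]. The new elements are a causal rule that closes the curve when its side lengths are uncertain, matching lower bounds, and an extension to all orders. All results are analytic.

Section II defines the model, and Sec. III bounds the performance of $\pi$ pulses. Section IV contains our main results on steered DD. Section V treats real-time operation and temporally correlated noise, and Sec. VI concludes.

## II. Trapped-Ion System

### A. Memory error and control models

Following Ref. [2], the qubit evolves on $[0,T]$ under $\frac12\beta(t)\sigma^z$ and perfect, instantaneous pulses. The noise $\beta$ is stationary and Gaussian, with mean $m$, power spectral density $S(\omega)$, and mean square $B^2=\langle\beta^2\rangle_{\rm mem}$.

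We allow a pulse to be any single-qubit rotation. Except in Sec. IV D, our protocols use only rotations about $x$, which the control Hamiltonian of Ref. [2] already generates. As in that work, the known net rotation is undone when the qubit becomes active at $T$, and this operation is not counted.

A *causal protocol* applies at most $N$ pulses, at realized times $t_1\le t_2\le\cdots$, with $t_0=0$. The request for pulse $j$, including the decision to stop, may depend on $t_1,\dots,t_{j-1}$. Its rotation may also depend on $t_j$, since the controller can read its clock once the ion has arrived. The qubit is never measured.

### B. Scheduling error models

In the *bounded model*, a request is a window $[a_j,a_j+w]$ with $a_j\ge t_{j-1}$, and the pulse may land anywhere in it. The errors may be biased, correlated, or adversarial. A pulse that would land after $T$ is dropped.

In the *Gaussian model* of Ref. [2], each pulse is displaced from its requested time by an independent $\mathcal N(\mu,\sigma^2)$ variable. Our average-case lower bounds assume only that each $t_j$, given the past, has probability density at most $f$. For Gaussian errors with reordering neglected, $f=1/(\sqrt{2\pi}\sigma)$. Our upper bound includes reordering events.

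### C. Filter function and error curve

The toggling-frame Hamiltonian is $\frac12\beta(t)\,\mathbf n(t)\cdot\boldsymbol\sigma$, where $\mathbf n$ is a piecewise constant unit vector with $\mathbf n(0)=\hat z$. A $\pi$ pulse about a transverse axis reverses $\mathbf n$. Rotations about $x$ can point it anywhere in the $yz$ plane. Define

$$
\mathbf Y(t)=\int_0^t\mathbf n(t')\,dt',\qquad 
\mathcal F(\omega,T)=\Big|\int_0^T e^{-i\omega t}\,\mathbf n(t)\,dt\Big|^2 .
$$

The *error curve* $\mathbf Y$ is a unit-speed polygonal path with a vertex at each pulse [7,8]. Its endpoint gives the DC value, $\mathcal F(0,T)=|\mathbf Y(T)|^2$.

For the toggling-frame propagator $\tilde U$, the entanglement infidelity is $\mathcal I=1-|\mathrm{Tr}\,\tilde U/2|^2$. To second order in $\beta$,

$$
4\langle\mathcal I\rangle_{\rm mem}=m^2\mathcal F(0,T)+\int_0^\infty\frac{d\omega}{\pi}S(\omega)\mathcal F(\omega,T).
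$$

For $\pi$ pulses, $\mathcal F$ is the FF of Ref. [2].

## III. Impact of Scheduling Errors on $\pi$-Pulse Protocols

We first show that better retiming cannot change the order of Eq. (1) in the jitter.

**Proposition 1.** *Consider any causal protocol made of at most $N$ transverse $\pi$ pulses.*

*(a) In the bounded model with $T\ge w$, some realization has $|\mathbf Y(T)|\ge w$.*

*(b) If the conditional densities are at most $f$ and $NfT\ge1$, then $\langle\mathcal F(0,T)\rangle_{\rm sch}\ge1/(3N^2f^2)$.*

*Proof.* Let $Z_j$ be the value that $Y_z(T)$ would take if pulse $j$ were the last. Then $Z_0=T$ and $Z_j=Z_{j-1}+2(-1)^j(T-t_j)$.

For (a), $Z_j$ sweeps an interval of length $2w$ as $t_j$ crosses a window contained in $[0,T]$. One end of the window therefore gives $|Z_j|\ge w$. Choose that end each time, and drop any pulse whose window extends past $T$.

For (b), the event $|Z_j|\le x$ confines $t_j$ to an interval of length $x$. A union bound gives $\Pr[|\mathbf Y(T)|>x]\ge1-Nfx$ for $x<1/(Nf)$. Integrating against $2x\,dx$ proves the claim. ∎

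The protocol of Ref. [2] attains bound (a) when its windows are centered on the target times. For Gaussian errors, bound (b) equals $2\pi\sigma^2/(3N^2)$, which is still of order $\sigma^2$.

## IV. Accounting for Scheduling Errors with Pulse Angles

### A. The steering rule

Suppose an echo pulse arrives slightly before $T/2$. Reversing the error curve would make it overshoot the origin. The controller can instead turn by slightly less than $\pi$ and spend the spare time on a detour.

To make this quantitative, fix a horizon $T'\ge T$ and set

$$
L(t)=T'-t,\qquad r(t)=|\mathbf Y(t)|,\qquad s=L-r,\qquad Q=L^2-r^2 .
$$

The *slack* $s$ is the time to spare on a direct return to the origin. Since $|\dot r|\le1$, both $s$ and $L+r$ are nonincreasing. Along a straight segment the quadratic terms in $Q$ cancel:

$$
Q(t+x)=Q(t)-2x\,[L(t)+\mathbf Y(t)\cdot\mathbf n]. \tag{2}
$$

Thus $Q$ is affine between pulses. Before the first pulse, $Q(t)=T'(T'-2t)$.

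**Lemma 1.** *Let $z>t$ and $0\le s(t)\le2\min(z-t,\;T'-z)$. Then there is a unit vector $\mathbf n$, in any prescribed plane containing $0$ and $\mathbf Y(t)$, such that*

$$
\mathbf Y(t)\cdot\mathbf n=\frac{Q(t)}{2(z-t)}-L(t). \tag{3}
$$

*Along this direction,*

$$
Q(t')=Q(t)\,\frac{z-t'}{z-t}. \tag{4}
$$

*Proof.* Equation (3) is solvable if $L-r\le Q/[2(z-t)]\le L+r$. Write $Q=s(L+r)$. The upper inequality follows from $s\le2(z-t)$. The lower one follows from $2(z-t)\le L+r=2L-s$, which is the condition $s\le2(T'-z)$. Substituting Eq. (3) into Eq. (2) gives Eq. (4). ∎

We say that a pulse obeying Eq. (3) *steers to* $z$.

As an example, take $T'=T$ and two pulses. The first lands at $T/2-e_1$, with $e_1\ge0$ small, and steers to $3T/4$. The second lands at $3T/4-e_2$ and points $\mathbf n$ at the origin. Equation (4) gives

$$
|\mathbf Y(T)|=|s(t_2)|\simeq16\,e_1|e_2|/T .
$$

The residual is second order in the timing errors.

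If both times are known beforehand, as in a resolved schedule, the residual can be made zero. Whenever none of the three intervals exceeds $T/2$, they are the sides of a triangle. We now treat the causal case.

### B. Bounded scheduling errors

For $T>w$, define $\ell>0$ and $\eta_N$ by

$$
T=2N\ell+\eta_N,\qquad \eta_N=h(\ell),\qquad h(\ell)\equiv\frac{N\ell}{(1+\ell/w)^N-1}. \tag{5}
$$

Write $h=Nw/\Sigma$ with $\Sigma=\sum_{k=0}^{N-1}(1+\ell/w)^k$. Since $\Sigma\ge N$ and $0\le\Sigma'\le(N-1)\Sigma/w$, we have $-(N-1)\le h'\le0$. Also $h(0)=w$. Hence $2N\ell+h(\ell)$ is strictly increasing, the solution of Eq. (5) is unique, and $\eta_N\le w$.

Keeping only the last term of $\Sigma$ and using $w+\ell\ge T/(2N)$ gives

$$
\eta_N\le\frac T2\Big(\frac{2Nw}{T}\Big)^N. \tag{6}
$$

The ratio of the two sides tends to one as $w/T\to0$ at fixed $N$.

**Steered DD.** Set $T'=T+\eta_N$ and $z_j=T'/2+(j-1)\ell$.

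1. Request pulse $j$ in the window $[z_j-w,z_j]$.
2. For $j<N$, choose its angle to steer to $z_{j+1}$.
3. Choose the angle of pulse $N$ to point $\mathbf n$ at the origin.

All windows are fixed in advance, so no transport is rescheduled.

**Theorem 1.** *In the bounded model with $T>w$, every causal protocol with at most $N$ pulses has a realization with $\mathcal F(0,T)\ge\eta_N^2$. If $T\ge(2N+1)w$, steered DD achieves $\mathcal F(0,T)\le\eta_N^2$ in every realization.*

*Proof of achievability.* The hypothesis gives $\ell\ge w$, so the windows are ordered. Equation (5) implies

$$
T-z_N=\ell,\qquad \eta_N=\frac{T'}2\Big(\frac w{\ell+w}\Big)^N. \tag{7}
$$

Let $e_j=z_j-t_j\in[0,w]$. At the first pulse, $s(t_1)=2e_1$ and $Q(t_1)=2T'e_1$.

Suppose $Q(t_j)\ge0$ for some $j<N$. Then $0\le s(t_j)\le2e_1\le2\ell$, while $z_{j+1}-t_j\ge\ell$ and $T'-z_{j+1}\ge\ell$. Lemma 1 applies and gives

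$$
Q(t_{j+1})=Q(t_j)\frac{e_{j+1}}{\ell+e_j}\ge0. \tag{8}
$$

Every steering step is therefore feasible.

The last segment has length $x=\ell+e_N$. By Eqs. (7) and (8),

$$
0\le\frac{Q(t_N)}{x}=2T'\prod_{j=1}^N\frac{e_j}{\ell+e_j}\le4\eta_N .
$$

Since $Q(t_N)=(x+\eta_N)^2-r(t_N)^2$, this gives $x-\eta_N\le r(t_N)\le x+\eta_N$. The last segment points at the origin, so $|\mathbf Y(T)|=|r(t_N)-x|\le\eta_N$.

*Proof of the lower bound.* Suppose a protocol guarantees $|\mathbf Y(T)|\le\eta$. We may assume $\eta\le w$, because $\eta_N\le w$. Take $T'=T+\eta$. Then $s(T)\ge0$, and monotonicity of $s$ gives $Q\ge0$ on $[0,T]$ in every realization.

Without a pulse, $Q$ becomes negative after $T'/2<T$. The first window must therefore end by $T'/2$.

Consider the realization in which each pulse lands at the start of its window, except that a pulse whose window extends past $T$ is dropped. The first pulse lands no later than $\tau_0=T'/2-w$. Since $r(\tau_0)\le\tau_0$,

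$$
Q(\tau_0)\ge2T'w .
$$

Let $\tau_1\le\dots\le\tau_M$ be the pulse times after $\tau_0$, so that $M\le N-1$. Put $x_i=\tau_i-\tau_{i-1}$ and $x=T-\tau_M\ge w$.

With the same history, the pulse at $\tau_i$ could have landed at $\tau_i+w\le T$. The affine function (2) of the preceding segment is thus nonnegative at $\tau_i+w$, and interpolation gives

$$
Q(\tau_i)\ge Q(\tau_{i-1})\frac{w}{x_i+w}.
$$

The curve is straight after $\tau_M$, so $r(\tau_M)\ge x-\eta\ge0$. Hence $Q(\tau_M)\le(x+\eta)^2-(x-\eta)^2=4\eta x$. Combining these estimates yields

$$
\eta\ge\frac{T'}2\,\frac wx\prod_{i=1}^M\frac w{x_i+w}.
$$

Set $\ell'=(T-\eta)/(2N)$. The $M+1$ denominators sum to $N\ell'+(M+1)w$. The arithmetic–geometric mean inequality and the monotonicity of $(1+a/n)^n$ in $n$ give

$$
\eta\ge\frac{T'}2\Big(1+\frac{N\ell'}{(M+1)w}\Big)^{-(M+1)}\ge\frac{T'}2\Big(1+\frac{\ell'}w\Big)^{-N}.
$$

Because $T'/2=N\ell'+\eta$, this says $\eta\ge h(\ell')$. Therefore $2N\ell'+h(\ell')\le T$, so $\ell'\le\ell$ and $\eta\ge\eta_N$. ∎

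Theorem 1 gives the exact minimax DC value, including its constant. Each added pulse gains one power of $w$ in the residual, and rotations about other axes offer no further advantage.

### C. Gaussian scheduling errors

Gaussian errors occasionally make a pulse so late that the slack becomes negative. We guard against this with a margin of $k$ standard deviations.

Take $N\ge2$, $T'=T$, $\ell=T/(2N)$, and $z_j=T/2+(j-1)\ell$. Request pulse $j<N$ at $z_j-k\sigma-\mu$ and pulse $N$ at $z_N-\mu$. If $t_j>z_j$ or $j=N$, point at the origin and stop. Otherwise steer to $z_{j+1}$.

**Theorem 2.** *Let $0<k\le\ell/(2\sigma)$, and define*

$$
\rho=\frac{(1+k^2)\sigma^2}{\ell^2},\qquad \nu=\sqrt{\frac2\pi}\,\frac{e^{-k^2/2}}{k^3},\qquad c_1=1,\qquad c_j=\frac N{N-j+\frac12}\quad(j\ge2).
$$

*The protocol above satisfies*

$$
\langle\mathcal F(0,T)\rangle_{\rm sch}\le4\sigma^2\Big[4N^2\rho^{N-1}+\nu\sum_{j=1}^{N-1}c_j^2\rho^{j-1}\Big]+NT^2e^{-\ell^2/8\sigma^2}. \tag{9}
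$$

*Conversely, if the conditional densities are at most $f$ and $4NfT\ge1$, every causal protocol with at most $N$ pulses satisfies*

$$
\langle\mathcal F(0,T)\rangle_{\rm sch}\ge\tfrac12T^2(4NfT)^{-2N}. \tag{10}
$$

The proof is in Appendix A. Fix $N$ and $T$, and choose $k^2=4N\ln(T/\sigma)$. As $\sigma\to0$, the bound (9) is $O(\sigma^{2N}\ln^{N-1}(T/\sigma))$, while the bound (10) is proportional to $\sigma^{2N}$.

Reference [2] illustrates its protocol with $N=6$, $T=1$ s, and the empirical values $\sigma=4.8$ ms and $\mu=0.2$ ms. Choosing $k=3.5$ gives $\rho<0.044$ and $\nu<4.08\times10^{-5}$. The closed-form expressions then compare as follows.

| Six-pulse protocol | $\langle\mathcal F(0,T)\rangle_{\rm sch}$ (s²) |
|---|---|
| Carr–Purcell–Meiboom–Gill (CPMG) | $5.5\times10^{-4}$ |
| Robust CPMG [2], Eq. (1) | $9.2\times10^{-5}$ |
| Steered DD, Eq. (9) | $\le6.3\times10^{-9}$ |

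### D. Higher-order decoupling

The DC value does not determine the fidelity by itself. The curves above make one long excursion, so they respond to drift much as a single echo does. They also enclose a small area, which produces an error of second order in $\beta$ [7]. Both effects can be removed to any order.

**Theorem 3.** *Measure time in units of $T$, and fix integers $p,q\ge1$. For all sufficiently small $w$, the bounded model admits a causal protocol with fixed windows and at most $C_p\,q$ pulses such that, in every realization,*

$$
\mathcal F(\omega,T)\le C\,(w^q+|\omega|^p)^2. \tag{11}
$$

*For noise $\beta(t)=\varepsilon g(\varepsilon t)$, with $g$ smooth and $0\le\varepsilon\le1$, the full propagator obeys*

$$
\|\tilde U-I\|\le C'\varepsilon\,(w^q+\varepsilon^p). \tag{12}
$$

*Here $C_p$ depends only on $p$, $C$ only on $p,q$, and $C'$ only on $p,q,g$.*

The proof is in Appendix B. Equation (11) restores the $\omega^{2p}$ roll-off of an ideal order-$p$ sequence, down to a floor of order $w^{2q}$. The linear growth of the pulse count with $q$ is optimal, since Theorem 1 requires $N\ge q$.

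In this construction each angle depends only on the times of *earlier* pulses, which is the information used in Ref. [2]. It is an existence result, and we have not optimized its constants.

## V. Real-Time Dynamical Decoupling

A simpler way to control drift is to use $\pi$ pulses for most of the idle period and steer only at the end. This also suits real-time execution, where $T$ is initially unknown. For $\mu=0$, the robust real-time protocol of Ref. [2] with pulse spacing $\Delta t$ has DC value $4\sigma^2+\Delta t^2/3$. We suppress both terms, under the additional assumption of a short advance notice of $T$.

Work in the bounded model. Choose $\Delta t\ge2w$ and an integer $K\ge1$, and assume $T\ge(2K+1)w$. Suppose the end of the idle period is announced at least

$$
W=\Delta t+(2K+2)w
$$

in advance. At each time $u$ when the error curve passes through the origin, starting with $u=0$, proceed as follows.

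1. If $T-u\ge W$, request a $\pi$ pulse in the window centered on $u+\Delta t/2$. The curve returns to the origin after a time between $\Delta t-w$ and $\Delta t+w$.
2. Otherwise, finish with $K$-pulse steered DD on $[u,T]$.

**Theorem 4.** *In every realization, this protocol gives $|\mathbf Y(T)|\le Kw/(2^K-1)$. If $S(\omega)\le D/\omega^2$, then for any noise strength*

$$
2\sqrt{\langle\mathcal I\rangle_{\rm mem}}\le\frac{BKw}{2^K-1}+(\Delta t+w)\sqrt{\frac{DT}{12}}+\sqrt{\frac{D(W+w)^3}{12}}+\frac{\sqrt3}4B^2W^2. \tag{13}
$$

The proof is in Appendix C. The four terms bound the static residual, drift before steering, drift during steering, and all effects of noncommutativity.

For a comparison of total infidelity, take zero-mean noise with covariance $B^2e^{-\gamma|t|}$. Its spectrum falls as $1/f^2$ above the corner frequency $\gamma/2\pi$, and $D=2\gamma B^2$. Appendix C shows that every causal $\pi$-pulse protocol, even one that knows $T$ from the start, has a realization with

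$$
\langle\mathcal I\rangle_{\rm mem}\ge\tfrac12\Big[1-e^{-B^2w^2/(2+\gamma T)}\Big]. \tag{14}
$$

Set $\Delta t=2w$ and let $w\to0$. By Eqs. (13) and (14), the ratio of our worst-case infidelity to that of the best $\pi$-pulse protocol is asymptotically at most

$$
\Big(1+\frac{\gamma T}2\Big)\Big[\frac K{2^K-1}+\sqrt{\frac{3\gamma T}2}\,\Big]^2 .
$$

For large $K$, the improvement is of order the noise correlation time divided by the idle time.

Reference [2] reports $1/f^2$ behavior above about $10^{-3}$ Hz. With that corner frequency, $T=1$ s, and $K=10$, the limiting ratio is below $0.012$. The guarantee is more modest at present-day jitter. Take $w=16.6$ ms, the width of a uniform distribution with $\sigma=4.8$ ms. Equations (13) and (14) with $K=5$ then bound the ratio by about $0.25$ in the weak-noise limit.

## VI. Conclusions

The floor left by scheduling-error-robust DD comes from the restriction to $\pi$ pulses. Adapting the angles makes the timing errors multiply and lowers the DC filter function from order $\sigma^2$ to order $\sigma^{2N}$, up to logarithms. For bounded errors we found the exact optimum over causal protocols, attained with fixed windows and rotations about one axis. The same cascade cancels drift and nonlinear errors to any prescribed order. A short final cascade suffices in real time.

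Our results assume perfect pulses, accurate time stamps, and angles that can be set at run time. The four-order-of-magnitude gain in Sec. IV C concerns the DC value. The gain in total fidelity is limited by drift, as Eq. (13) quantifies, and on hardware it will also be limited by gate errors. Including those errors and finding short explicit sequences for Theorem 3 are natural next steps.

## Appendix A: Proof of Theorem 2

*Upper bound.* The variables $e_j=z_j-t_j$ are independent and normal with variance $\sigma^2$. Their mean is $k\sigma$ for $j<N$ and zero for $j=N$. The event that all $e_j$ lie in $[-\ell/2,\ell]$ fails with probability at most $Ne^{-\ell^2/8\sigma^2}$. On failure we use $|\mathbf Y(T)|\le T$, whatever the controller does. This gives the last term of Eq. (9).

On the good event, the executed pulses are ordered and lie in $[0,T]$. Each steering step has $0\le s\le2e_1\le2\ell$, so Lemma 1 and Eq. (8) apply. If the protocol stops at pulse $j$, then

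$$
|\mathbf Y(T)|=\frac{|Q(t_j)|}{L(t_j)+r(t_j)},\qquad |Q(t_j)|\le2T|e_j|\prod_{i<j}\frac{e_i}\ell .
$$

If $e_j<0$, then $r\ge L\ge(N-j+\frac12)\ell$ at $t_j$. If $e_j\ge0$, continue the incoming segment to $z_j$, where $r=L$. Monotonicity of $L+r$ then gives $L(t_j)+r(t_j)\ge2(N-j+1)\ell$. In both cases,

$$
|\mathbf Y(T)|\le2c_j|e_j|\prod_{i<j}\frac{e_i}\ell .
$$

For $j=1$ the residual is exactly $2|e_1|$, which permits $c_1=1$.

For $j<N$ we have $\langle e_j^2\rangle=\rho\ell^2$ and

$$
\langle e_j^2\,\mathbf 1_{e_j<0}\rangle=\frac{\sigma^2}{\sqrt{2\pi}}\int_0^\infty x^2e^{-(k+x)^2/2}\,dx\le\nu\sigma^2 .
$$

Square the residual bound, use independence, and sum over the stopping index. With $c_N=2N$, this gives Eq. (9).

*Lower bound.* Take $T'=T$ and $\delta=1/(4Nf)\le T$. Suppose $Q(t_{j-1})>0$. The affine continuation of $Q$ is nonpositive at $T$, so it vanishes at some $z\in(t_{j-1},T]$ determined by the past. Hence

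$$
|Q(t_j)|\ge Q(t_{j-1})\,|t_j-z|/T .
$$

With probability at least $1-2Nf\delta=\frac12$, no pulse lands within $\delta$ of its $z$.

Let $J$ be the first index with $Q(t_J)\le0$. If there is none, let $J$ be the number of executed pulses. On the event above, $|Q(t_J)|\ge T^2(\delta/T)^N$. Moreover $|\mathbf Y(T)|\ge|s(t_J)|$, by monotonicity of $s$ in the first case and the triangle inequality in the second. Since $L+r\le T$, we obtain $|\mathbf Y(T)|\ge T(\delta/T)^N$, which proves Eq. (10). ∎

## Appendix B: Proof of Theorem 3

The proof uses three standard tools: Krener's accessibility argument [9], concatenated DD [10], and nilpotent approximation [11]. We reproduce the parts needed and then combine them in a feedback cascade.

**Setup.** Write $\beta(t)=\sum_{k<p}b_kt^k$ and give $b_k$ weight $k+1$. We work with $2\times2$ matrices of polynomials in the $b_k$, discarding monomials of weight above $p$. These form a finite-dimensional algebra. Define

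$$
V(t)=\exp\Big[-\frac i2\sigma^z\!\int_0^t\beta\Big],\qquad X(t,\boldsymbol\theta)=-\frac i2V(t)^{-1}(\boldsymbol\theta\cdot\boldsymbol\sigma)V(t).
$$

Pulses with rotation vectors $\boldsymbol\theta_j$ at times $t_j$ produce the propagator $V(T)P$, where

$$
P=e^{X(t_n,\boldsymbol\theta_n)}\cdots e^{X(t_1,\boldsymbol\theta_1)}.
$$

Let $\mathfrak g_1$ be the real span of all $X(t,\boldsymbol\theta)$. Since $X$ is polynomial in $t$, any open time interval gives the same span. Set $\mathfrak g_{k+1}=\mathfrak g_k+[\mathfrak g_1,\mathfrak g_k]$. This chain stabilizes at a Lie algebra $\mathfrak g=\mathfrak g_d$. Both $d$ and $\dim\mathfrak g$ depend only on $p$.

**Step 1: regular sequences.** Let $G$ be any Lie group whose algebra is generated by a copy of $\mathfrak g_1$. Call a sequence *regular* if the map from its rotation vectors to $P\in G$ has surjective differential. We claim that every open interval contains a regular sequence of at most $\dim G$ pulses at distinct times.

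Start from the empty sequence. For the current times, choose rotation vectors that maximize the rank of the differential. The rank is constant nearby, so the local image is a submanifold. Suppose every right-invariant field $X(t,\boldsymbol\theta)$, with $t$ later in the interval, is tangent to this submanifold. Then so are all their brackets, and the rank is $\dim G$. Otherwise, appending a zero-angle pulse at a suitable later time increases the rank at some point. Iterating proves the claim.

**Step 2: a regular ideal sequence.** Apply Step 1 to the matrix group of $\mathfrak g$ on $(0,4^{-p}T)$. Use the resulting pattern $\mathbf n(t)$ as a seed.

Suppose the lowest-weight error of a pattern is $-i\mathbf a\cdot\boldsymbol\sigma$. A time translation changes each $b_k$ only by terms of higher weight, so it leaves $\mathbf a$ unchanged. Follow the pattern by three copies, rotated by $\pi$ about $x$, $y$, and $z$ respectively. The four error vectors sum to zero, so the lowest error weight increases.

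After $p$ rounds we obtain a sequence on $[0,T]$ whose product $P_{\rm id}$ makes $V(T)P_{\rm id}$ independent of the $b_k$. It is regular because it begins with the seed. It has at most $4^p(\dim\mathfrak g+1)$ pulses, the last at some $t_*<T$.

**Step 3: weak blocks.** Choose complements with $\mathfrak g_k=\mathfrak v_1\oplus\dots\oplus\mathfrak v_k$, and let $\delta_\lambda$ multiply $\mathfrak v_k$ by $\lambda^k$. Define

$$
A*_\lambda A'=\delta_\lambda^{-1}\log\big(e^{\delta_\lambda A}e^{\delta_\lambda A'}\big).
$$

Because $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$, the Baker–Campbell–Hausdorff series shows that the $\mathfrak v_k$ component of the logarithm is divisible by $\lambda^k$. On bounded sets, $*_\lambda$ therefore extends analytically to $\lambda=0$. There it is the group law of the associated graded nilpotent algebra, which $\mathfrak g_1$ generates.

A block of pulses with rotation vectors $\lambda\boldsymbol\theta_j$ has product $\exp(\delta_\lambda E)$, where

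$$
E(\lambda,\theta,\mathbf t)=X(t_n,\boldsymbol\theta_n)*_\lambda\cdots*_\lambda X(t_1,\boldsymbol\theta_1).
$$

Choose $J=2d(q-1)$ successive disjoint intervals in $(t_*,T)$. In interval $i$, Step 1 supplies a sequence $(\theta^i,\mathbf t^i)$ that is regular for $*_0$. By the implicit function theorem, for all sufficiently small $\lambda$ and $Z\in\mathfrak g$, the equation

$$
E(\lambda,\theta,\mathbf t^i)=E(\lambda,\theta^i,\mathbf t^i)*_\lambda(-Z) \tag{B1}
$$

has a solution $\theta$ in a fixed bounded neighborhood of $\theta^i$.

**Step 4: the cascade.** Center a window on each nominal time. The windows are disjoint for small $w$. Put $\lambda_i=w^{i/(2d)}$, and let $\Gamma_i$ be the product of the block $(\lambda_i\theta^i,\mathbf t^i)$.

For $i\ge1$, $\Gamma_i\to I$ as $w\to0$. By regularity, we can adjust the angles of the ideal sequence in advance so that its nominal product is

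$$
P_0=(\Gamma_J\cdots\Gamma_1)^{-1}P_{\rm id}.
$$

Run this sequence and then the blocks. Write the realized product after block $i$ as $\Lambda_i\Gamma_i\cdots\Gamma_1P_0$. The controller can compute the error $\Lambda_i$ from the realized times. We show by induction that it can maintain

$$
\delta_{\lambda_i}^{-1}\log\Lambda_i=O(w). \tag{B2}
$$

For $i=0$ we have $\lambda_0=1$, and Eq. (B2) follows from smooth dependence on the pulse times. If it holds for $i-1$, then

$$
Z=\delta_{\lambda_i}^{-1}\log\Lambda_{i-1}=O\big(w(\lambda_{i-1}/\lambda_i)^d\big)=O(w^{1/2}).
$$

For small $w$, solve Eq. (B1) with this $Z$ and $\lambda=\lambda_i$, and apply the rotations $\lambda_i\theta$. At the nominal times this block would equal $\Gamma_i\Lambda_{i-1}^{-1}$. At the realized times $\mathbf t$, it therefore leaves

$$
\delta_{\lambda_i}^{-1}\log\Lambda_i=E(\lambda_i,\theta,\mathbf t)*_{\lambda_i}\big[-E(\lambda_i,\theta,\mathbf t^i)\big].
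$$

The right side is analytic, including at $\lambda_i=0$, and vanishes at $\mathbf t=\mathbf t^i$. It is thus $O(w)$ uniformly, which proves Eq. (B2).

Consequently $\log\Lambda_J=O(w\lambda_J)=O(w^q)$, and the final propagator is $V(T)\Lambda_JP_{\rm id}$. Its weight-zero part is the net pulse rotation, which is undone at $T$. Every coefficient of $\tilde U$ of weight $1,\dots,p$ is then $O(w^q)$.

The coefficient of $b_k$ is $-\frac i2\int_0^T t^k\,\mathbf n\cdot\boldsymbol\sigma\,dt$. Taylor expansion of $e^{-i\omega t}$ gives Eq. (11) for $|\omega|\le1$, and the bound is trivial otherwise. For $\beta=\varepsilon g(\varepsilon t)$, the weight equals the power of $\varepsilon$. The remaining terms of the Dyson series are $O(\varepsilon^{p+1})$ uniformly, because $|\mathbf n|=1$. This gives Eq. (12).

The number of pulses is at most $4^p(\dim\mathfrak g+1)+2d(q-1)\dim\mathfrak g\le C_p\,q$. ∎

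## Appendix C: Infidelity Bounds

*Proof of Theorem 4.* Let $u$ be the time at which steering begins. By construction, $(2K+1)w\le T-u<W$. Theorem 1 applies with $\ell\ge w$, so the residual is at most $h(w)=Kw/(2^K-1)$.

Write $\|\cdot\|_2$ for the root mean square over the noise. On an interval $[a,b]$ with $\mathbf Y(a)=0$,

$$
\int_a^be^{-i\omega t}\mathbf n\,dt=e^{-i\omega b}\mathbf Y(b)+i\omega\int_a^be^{-i\omega t}\mathbf Y\,dt .
$$

Treat $m^2$ as a spectral atom at $\omega=0$. The triangle inequality and Parseval's identity then give

$$
\Big\|\int_a^b\beta\,\mathbf n\,dt\Big\|_2\le B|\mathbf Y(b)|+\Big(D\int_a^b|\mathbf Y|^2dt\Big)^{1/2}. \tag{C1}
$$

On $[0,u]$, $|\mathbf Y|$ consists of triangular excursions of height at most $(\Delta t+w)/2$. Thus $\int_0^u|\mathbf Y|^2dt\le T(\Delta t+w)^2/12$. On $[u,T]$, nonnegative slack gives $|\mathbf Y(t)|\le\min(t-u,\,T+w-t)$. Thus $\int_u^T|\mathbf Y|^2dt\le(W+w)^3/12$.

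Let $\Theta$ denote the rotation angle of a propagator. It is subadditive under products, and $\mathcal I=\sin^2(\Theta/2)\le\Theta^2/4$. On $[0,u]$ the Hamiltonians commute, so that stage has angle at most $|\int_0^u\beta\,\mathbf n\,dt|$.

For the steering stage, put $\mathbf a(t)=\int_u^t\beta\,\mathbf n\,dt'$. The unitary $e^{i\mathbf a\cdot\boldsymbol\sigma/2}\tilde U(t,u)$ has angular velocity $\int_0^1(\mathcal R_1-\mathcal R_v)\dot{\mathbf a}\,dv$, where $\mathcal R_v$ rotates about $\mathbf a$ by $-v|\mathbf a|$. Its norm is at most $|\mathbf a||\dot{\mathbf a}|/2$. The angle of this stage is therefore at most

$$
|\mathbf a(T)|+\frac14\Big(\int_u^T|\beta|\,dt\Big)^2 .
$$

Gaussian noise has $\langle\beta^4\rangle\le3B^4$, so the last term has root mean square at most $\sqrt3B^2W^2/4$. Adding the two stages and applying Eq. (C1) to each proves Eq. (13). ∎

*Proof of Eq. (14).* For $\pi$ pulses, the error is a Gaussian phase $\phi=\int_0^T\beta\,n_z\,dt$, and $\langle\mathcal I\rangle_{\rm mem}=\frac12(1-e^{-\mathrm{var}\,\phi/2})$. Define

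$$
\xi=\tfrac12\Big[\beta(0)+\beta(T)+\gamma\int_0^T\beta\,dt\Big].
$$

Direct integration gives $\mathrm{cov}[\xi,\beta(t)]=B^2$ for every $t\in[0,T]$. Hence $\mathrm{var}\,\xi=B^2(1+\gamma T/2)$ and $\mathrm{cov}[\xi,\phi]=B^2Y_z(T)$. By the Cauchy–Schwarz inequality,

$$
\mathrm{var}\,\phi\ge\frac{B^2Y_z(T)^2}{1+\gamma T/2}.
$$

Proposition 1(a) completes the proof. ∎
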